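# James–Hopf invariants and the classification of □–structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fenn, Rourke and Sanderson attached James–Hopf invariants to every □–set (cubical set without degeneracies). We prove that the first of these takes every possible value on every compact polyhedron, and that it is a complete invariant of concordance. On a closed PL manifold it is a complete invariant for a finite list of local moves. In particular $\pi_{n+1}(S^2)$ is the set of oriented $n$–dimensional □–spheres modulo these moves. More generally, we determine exactly which □–sets classify cubical structures on all compact PL manifolds in this way: they are those in which every link is contractible. All rack spaces are of this kind.

&nbsp;

Fenn, Rourke and Sanderson [4] used the James bundles of a □–set $C$ to define classes $j_k(C)\in[\Sigma C,S^{k+1}]$. They proved that these classes are natural, and that they arise by applying the classical James–Hopf operations to $j_1(C)$ [4; theorem 3.6]. The classes depend on the cubes of $C$ and not just on the underlying space. This raises two questions. Which values occur on a given space? How are two □–sets with the same space and the same invariants related?

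We answer both. On a compact polyhedron $P$ every element of $[\Sigma P,S^2]$ occurs as $j_1$, and two structures have the same $j_1$ if and only if they extend to a structure on $P\times I$. On a closed $n$–manifold this happens if and only if they are related by moves which exchange complementary balls in the boundary of $I^{n+1}$ (theorem 7.1).

These results are the case $D=T$, the trivial □–set, of a theorem about structures equipped with a □–map to a fixed □–set $D$. The transversality theorem [4; 5.2] deforms a map from a smooth manifold to $D$ into a □–map defined on a □–*space*. In [5] transversality is used to classify labelled diagrams up to cobordism. We show that when the links of $D$ are contractible the domain can be made a □–*set*, which is unique up to moves. This holds relative to any structure on the boundary, and in that form the condition on links is also necessary (theorem 1.2).

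The closest earlier work concerns cubulations whose cubes carry no preferred coordinates. Habegger asked whether these are always related by moves. Funar [6] found an obstruction in the cobordism group of immersed hypersurfaces, showed that all its values occur, and proved that cubulations which map to a cubical lattice are related by moves. Adiprasito and Liu [2] proved that the obstruction is complete. That invariant is stable, whereas ours is unstable, and the classifications differ: for $S^2$ there are two classes of cubulations but infinitely many classes of □–sets. For coloured triangulations there is a theorem on moves due to Izmestiev, Klee and Novik [8].

We do not assume these results, but we borrow two ideas. The cylinder of section 3 is a form of Funar's device of adding small spheres to an immersion, and is akin to the cubical derived subdivisions of [2]. As in [2], moves are obtained from shellings.

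Section 1 contains the definitions and the main statement. Sections 2 and 3 develop the shellings, and section 4 uses them to treat the case where $D$ is a single large cube. Sections 5 and 6 pass from there to the general case. Section 7 gives the consequences for James–Hopf invariants.

## 1 Definitions and examples

Manifolds, homeomorphisms and isotopies are PL. We use the Alexander trick and Newman's theorem on complements of balls [10]. We also use uniqueness of collars up to ambient isotopy fixing the boundary [7].

A *face map* $I^k\to I^m$ inserts constant coordinates $0$ or $1$ and keeps the other coordinates in order. A *□–set* is a contravariant functor from the category of cubes and face maps to sets, and a *□–map* is a natural transformation. A □–set and its realisation are denoted by the same letter. The cube $I^m$ is a □–set. The *trivial* □–set $T$ has one cube in each dimension and is terminal.

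When a cube $c$ of a □–set appears in a product, or as the target of a map, it stands for the domain of its characteristic map. Its coordinates are also called its *directions*. The statement that $c$ is a face of $d$ includes a choice of face map $\lambda$ with $\lambda^*d=c$. A *facet* is a face of codimension one.

Suppose that a complex of cubes, glued by isometries of faces, is mapped to a □–set $D$, and that on each cube the map is an isometry followed by a characteristic map. Pulling back coordinates makes the complex a □–set over $D$. The complexes constructed below become □–sets in this way.

### Structures and moves

A *$D$–structure* on a compact polyhedron $P$ is a finite □–set $X$ with a □–map $X\to D$ and a homeomorphism $X\to P$, the *marking*. Isomorphic structures are identified. The resulting map $f_X\colon P\to D$ is the *classifying map*. Two structures on $P$ are *concordant* if they are the ends of a structure on $P\times I$. A $T$–structure is just a marked □–set, and is called a *□–structure*.

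A *hemisphere* is a union $B$ of facets of $I^{n+1}$ which includes exactly one member of some pair of opposite facets. It is a manifold which collapses to a facet, so it is an $n$–ball. The remaining facets form a hemisphere $B'$ with the same boundary.

**Definition.** Let $X$ be a $D$–structure on a compact $n$–manifold $M$. Suppose that $X=X^-\cup_{\partial B}B$ is obtained from a □–subset by attaching a hemisphere, and that $B\to D$ is extended to a □–map $I^{n+1}\to D$. A *move* replaces $X$ by $X^-\cup_{\partial B}B'$, marked using a homeomorphism $B'\to B$ fixed on the boundary. Two structures are *equivalent*, written $X\sim Y$, if they are related by moves and by isotopies of the marking rel $\partial M$.

Equivalent structures agree on $\partial M$, and their classifying maps are homotopic rel $\partial M$. For $D=T$ the extension over $I^{n+1}$ exists and is unique, so there are finitely many types of move in each dimension.

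### Links

Let $c$ be a $k$–cube of $D$. Its *link* $\operatorname{lk}(c)$ is the $\Delta$–set whose $p$–simplices are the pairs $(d,\lambda)$ with $d$ a $(k+p+1)$–cube and $\lambda^*d=c$. The faces of $(d,\lambda)$ are given by the $p+1$ facets of $d$ which contain the image of $\lambda$. We call $D$ **thick** if the link of every cube is contractible, and in particular non-empty.

The *cubical cone* $QK$ on a $\Delta$–set or simplicial complex $K$ has a $(p+1)$–cube for each $p$–simplex, these cubes being glued along their faces through the origin. The other faces form its *base*. As a polyhedron it is the cone on $K$.

**Examples 1.1.** Suppose that there are functions $s\colon D_k\to D_{k+1}$ with $\partial^0_{k+1}s=\mathrm{id}$ and $\partial_i^\epsilon s=s\partial_i^\epsilon$ for $i\le k$. Applying $s$ extends the identity of each link over its cone, so $D$ is thick. This covers the examples in [4; section 1].

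* For $T$ there is only one choice of $s$.
* For the rack space of a non-empty rack, put $s(x_1,\dots,x_k)=(x_1,\dots,x_k,r)$ with $r$ fixed.
* For the singular complex of a space or the nerve of a category, use the degeneracy in the last coordinate.
* For the knot space, insert a small singular kink just before the basepoint.

Also $D\times I^\infty$ is thick for every $D$, where $I^\infty=\bigcup I^m$, since each of its links is a join with an infinite simplex.

**Theorem 1.2.** *The following conditions on a □–set $D$ are equivalent.*

1. *$D$ is thick.*
2. *Let $P$ be any compact polyhedron, $A$ a collared subpolyhedron (possibly empty) and $X$ a $D$–structure on $A$. Every map $P\to D$ extending $f_X$ is homotopic rel $A$ to the classifying map of a $D$–structure on $P$ extending $X$.*
3. *Let $M$ be any compact manifold and $X$ a $D$–structure on $\partial M$ (possibly empty). Then $Y\mapsto f_Y$ is a bijection from equivalence classes of $D$–structures on $M$ extending $X$ to homotopy classes rel $\partial M$ of maps $M\to D$ extending $f_X$.*

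## 2 Shellings

### Attaching cubes

**Lemma 2.1.** *Let $X$ be a $D$–structure on a compact $n$–manifold. Let $W$ be a □–set over $D$ built from $X$ by attaching finitely many $(n+1)$–cubes in turn, each along a hemisphere. Define the weight of an $n$–cube of $W$ to be the number of times it occurs as a facet of an attached cube, plus one if it lies in $X$. If no weight exceeds two, then the $n$–cubes of weight one, with their faces, form a □–set obtained from $X$ by moves.*

**Proof.** By induction we need only consider the last cube. Let $X'$ be the manifold reached before it is attached. By the weight condition, the attaching map $\phi$ sends the $n$–cubes of the hemisphere $B$ to distinct $n$–cubes of $X'$.

A *corner* at a cube $b$ is a pair $(d,\lambda)$ with $d$ an $n$–cube and $\lambda^*d=b$. The map $\phi$ is injective on corners. In a manifold, a corner has at most one neighbour across each facet through $b$, and any two corners at $b$ are joined by a chain of neighbours. If $b$ is interior to $B$, all these neighbours exist in $B$. Thus $\phi$ maps the corners at $b$ onto those at $\phi b$.

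It follows that no other cube of $B$ maps to $\phi b$, and that every cube having $\phi b$ as a face comes from the interior of $B$. So $X'=X^-\cup_{\partial B}B$, and attaching the cube performs a move. ∎

**Remark 2.2.** Suppose that a cube is attached to a manifold $V$ so as to perform a move on $\partial V$. This adds to $V$ the region under the graph of a non-negative PL function on $\partial V$, positive just on the interior of the hemisphere. Stretching a collar shows that the result is homeomorphic to $V$, by a homeomorphism fixing the boundary components not involved.

### Simplicial shellings

Simplicial complexes contain the empty simplex, except for the *void* complex, which has no simplices at all. A *shelling* of a pair $(K,A)$, with $K$ pure, is an ordering of the top simplices with the following property. For each top simplex $\sigma$, those faces which lie in $A$ or in an earlier simplex form a union of facets of $\sigma$. If $A$ is not void, this union always contains at least one facet. A complex is *shellable* if it has a shelling with $A$ void.

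A triangulation of a convex polytope is *regular* if its top simplices are the domains of linearity of a convex function. We quote three facts from [1], the first due to Zeeman.

* Given two triangulations of a compact polyhedron, some iterated derived subdivision of the first refines the second.
* Every rectilinear triangulation of a convex polytope has a regular iterated derived subdivision.
* Every PL sphere has an iterated derived subdivision isomorphic to the boundary of a convex polytope.

Boundaries of convex polytopes are shellable [3]. In the next lemma, part (1) is the line shelling of [3], and part (4) adapts [1; corollary 2].

**Lemma 2.3.**

1. *A regular triangulation of a simplex is shellable relative to any union of facets of that simplex.*
2. *Shellability of pairs is preserved by barycentric subdivision and by join with a shellable complex.*
3. *Let $K$ be a sphere with $A$ void, or a ball with $A$ void, equal to $\partial K$, or a ball of codimension zero in $\partial K$. Then all sufficiently high barycentric subdivisions of $(K,A)$ are shellable.*
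4. *Let $K$ be a compact manifold and $A$ a submanifold of codimension zero in $\partial K$. In all sufficiently high barycentric subdivisions, the pair $(\operatorname{lk}(\sigma,K),\operatorname{lk}(\sigma,A))$ is shellable for every non-empty $\sigma$. Here the second link is void if $\sigma\notin A$.*

**Proof.** (1) Take the standard simplex in $\mathbb R^{d+1}$. Extend the pieces of the convex function to linear functions $\psi_\sigma$. Choose a generic vector $p$ with $p_i>0$ exactly when the facet $x_i=0$ belongs to the given union $A$. Order the top simplices by increasing $\psi_\sigma(p)$.

Let $\nu$ be a face of $\sigma$, let $x$ be interior to the cone on $\nu$, and let $\epsilon>0$ be small. The point $x-\epsilon p$ lies in the positive orthant if and only if $\nu\notin A$. In that case it lies in the cone on the earliest top simplex containing $\nu$. So $\nu$ lies in $A$ or in an earlier simplex if and only if $x-\epsilon p$ is outside the cone on $\sigma$. This says that $x$ lies on a facet of that cone whose inward normal is positive on $p$.

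(2) The barycentric subdivision of a simplex is regular, so we can apply (1) to each simplex of a shelling in turn. For joins use the lexicographic order.

(3) For spheres this follows from the quoted facts. A ball pair is homeomorphic to a simplex with a union of facets. The first two quoted facts make some iterated derived subdivision isomorphic to a regular triangulation of this pair. Now use (1) and (2).

(4) Each link pair is of a type listed in (3). In the barycentric subdivision, the link pair of a chain with largest member $\sigma$ is the join of a shellable complex with the subdivided link pair of $\sigma$.

Suppose that all link pairs of dimension less than $d$ are shellable. By (2) this persists under subdivision. Moreover, after $r$ subdivisions, each link pair of dimension $d$ is either shellable or is the $r$th subdivision of one of the finitely many original ones. Apply (3) and induct on $d$. ∎

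## 3 The cylinder of a triangulation

From now on $n$ bounds the dimensions of the structures considered, and
$$q=2^{n+1}+n,\qquad N=2q.$$

### Dual cells

For a point $z$ interior to a cube of a □–set, let $c(z)$ be the face obtained by freeing the coordinates equal to $\frac12$ and rounding the others to $0$ or $1$. If $z'$ is close to $z$, then $c(z')$ is canonically a face of $c(z)$.

Let $X$ be a $D$–structure, and let $L$ be a triangulation refining its second barycentric subdivision. Then $c$ is constant on each open simplex $\sigma$, and $c(\sigma)$ is a face of $c(\tau)$ when $\tau\subset\sigma$. We say that a statement holds for *sufficiently fine* $L$ if it holds for all high enough barycentric subdivisions of any given $L$.

The *dual cell* $L_c$ of a cube $c$ of $X$ is the complex of pairs $(\sigma,\lambda)$ with $\lambda^*c(\sigma)=c$. We usually omit $\lambda$. The dual cell triangulates $Q\operatorname{lk}(c)$, and its base $\dot L_c$ consists of the empty simplex and the pairs with $\lambda\ne\mathrm{id}$.

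If $X$ is an $n$–manifold, then $L_c$ is a ball of dimension $n-\dim c$. For interior $c$ its boundary is $\dot L_c$. For $c$ in $\partial X$ its boundary is the union of two balls, namely $\dot L_c$ and the dual cell of $c$ in $\partial X$.

### The cylinder

Let $I^\sigma$ be the cube with a coordinate $t_w$ for each vertex $w$ of $\sigma$. Form $W=W(X,L)$ from $X$ and the cubes $I^\sigma\times c(\sigma)$ by two kinds of identification. The face $0\times c(\sigma)$ is glued to the cube $c(\sigma)$ of $X$. For $\emptyset\ne\tau\subset\sigma$, the face $I^\tau\times c(\sigma)$ is glued to the corresponding face of $I^\tau\times c(\tau)$.

Thus a point of $W-X$ is a pair $(t,y)$, where the support $\{w:t_w>0\}$ is a simplex $\sigma$ and $y\in c(\sigma)$. Let $F=F(X,L)$ be the subcomplex where some $t_w$ equals $1$.

For $\emptyset\ne\alpha\subset\sigma$, write $[\alpha,\sigma]$ for the face of $I^\sigma$ on which $t_w=1$ for all $w\in\alpha$. The cubes of $F$ are the products $[\alpha,\sigma]\times b$ with $b$ a face of $c(\sigma)$. They are embedded. Two of them are either disjoint or meet in
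$$[\alpha\cup\alpha',\sigma\cap\sigma']\times(b\cap b'),$$
the last intersection being taken in $c(\sigma\cap\sigma')$. So $F$ is a *cubical complex*, by which we mean that its cubes are embedded and any two meet in at most one face.

### Labels

To map $W$ to $D$, suppose given a cube $e(\sigma)$ of $D$ for each non-empty simplex $\sigma$. Suppose that $e(\tau)$ is a face of $e(\sigma)$ for $\tau\subset\sigma$, and that the image of $c(\sigma)$ is a face of $e(\sigma)$. These face maps are to commute with each other and with the maps $c(\sigma)\to c(\tau)$.

A *labelling* assigns to each vertex $w$ a direction $a(w)$ of $e(w)$ which is not a direction of $c(w)$. For each edge $ww'$ we require that $a(w)\neq a(w')$ in $e(ww')$. Define
$$\Phi\colon I^\sigma\times c(\sigma)\to e(\sigma),\qquad \Phi(t,y)=y+\sum_{w\in\sigma}\pm\,t_w\,u_{a(w)}.$$
Here $u_a$ is the unit vector in direction $a$. The sign is $+$ or $-$ according as coordinate $a(w)$ is $0$ or $1$ on $c(w)$. These maps are compatible isometries onto faces, so they make $W$ a □–set over $D$ extending $X$.

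Suppose that $L$ is a barycentric subdivision and that $q$ directions of each $e(w)$ are made available. Then a labelling by available directions exists. Indeed, label the barycentres in order of increasing dimension. At each step at most $n$ directions are excluded by $c(w)$, and at most $2^{n+1}-2$ by earlier neighbours. If $X$ is a manifold, the same procedure extends any labelling of $\partial X$.

**Proposition 3.1.** *Let $L$ be sufficiently fine and labelled.*

1. *If $X$ is a manifold, then $W(\partial X)\cup F$ is obtained from $X$ by moves.*
2. *For any $X$ there is a homeomorphism $(W;X,F)\cong(X\times I;X\times0,X\times1)$ which is the identity on $X$.*

**Proof.** (1) Say $\dim X=n$. The $(n+1)$–cubes of $W$ are the $I^\sigma\times c$ with $\sigma$ a top simplex of $L_c$, and for these $c=c(\sigma)$. Order them by decreasing dimension of $c$, and for each $c$ by a shelling of $(L_c,\dot L_c)$. Such shellings exist by 2.3(3).

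Consider a face of $I^\sigma\times c$ whose interior points have support $\tau$.

* If $\tau$ is empty, the face lies in $X$.
* If $\tau$ is a non-empty simplex of $\dot L_c$, the face lies in $I^\tau\times c(\tau)$. This is a face of an earlier cube, since $\dim c(\tau)>\dim c$.
* Otherwise $c(\tau)=c$. Any $(n+1)$–cube containing the face is $I^{\sigma'}\times c(\sigma')$ with $\sigma'\supset\tau$, so $c(\sigma')$ is a face of $c$. Hence the face lies in an earlier cube just when $\tau$ lies in an earlier simplex of $L_c$.

Distinct faces with non-empty support remain distinct in $W$. The cube is therefore attached along a non-empty union of facets $t_w=0$, and this is a hemisphere.

Next we count weights. The $n$–cubes of $X$ have weight two, and each facet $t_w=1$ has weight one. The other $n$–cubes are the $I^\tau\times c$ with $\tau$ non-empty and of codimension one in $L_c$.

If $\tau$ is interior to $L_c$, the weight is two. If $\tau\in\dot L_c$, the cube occurs once as a facet $t_w=0$ and once as a facet of $I^\tau\times c(\tau)$. Otherwise it is a top cube of $W(\partial X)$ and has weight one. Since dual cells are pure, the cubes of weight one generate $W(\partial X)\cup F$. Apply 2.1.

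(2) For each cube $d$ of $X$, pull back $L$ to its domain and form $W(d)$. The complex $W$ is assembled from the $W(d)$ just as $X$ is assembled from its cubes.

Apply the proof of (1) to $d$. The first cube attached is $I\times d$, so by 2.2 the complex $W(d)$ is a ball with boundary $d\cup W(\partial d)\cup F(d)$. By induction on $\dim d$, we have identified $d\cup W(\partial d)$ with the ball $d\times0\cup\partial d\times I$. The complementary part $F(d)$ is a ball by Newman's theorem. Extend the identification by coning, first over $F(d)$ and then over $W(d)$. ∎

## 4 Structures over a cube

Markings of a ball which agree on the boundary are isotopic rel boundary, so markings can be ignored in this section.

Let $X$ be an $I^m$–structure on a compact manifold, with classifying map $g=(g_1,\dots,g_m)$. Let $\Lambda\subset\{1,\dots,m\}$ have at least $q$ elements. Take $e(\sigma)=I^m$ for every $\sigma$, and choose the labels in $\Lambda$.

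For $J\supset\Lambda$, let $I^J$ be the face of $I^m$ where the coordinates outside $J$ vanish. Let $c_J(\sigma)$ be the projection of $c(\sigma)$ to $I^J$. Put
$$F_J=\{(t,y):\ \max_w t_w=1,\ \ \operatorname{supp}t=\sigma\in L,\ \ y\in c_J(\sigma)\}.$$
The formula for $\Phi$ makes this a □–set over $I^J$. When $J=\{1,\dots,m\}$ it is $F$.

**Lemma 4.1.** *For sufficiently fine $L$, moves transform $X$ into $V\cup F_\Lambda$. Here $V$ is a collar running from $\partial X$ to $F_\Lambda(\partial X)$, and it depends only on $\Lambda$ and on $\partial X$ with its triangulation and labels.*

**Proof.** Say $\dim X=n$. By 3.1 we may start from $W(\partial X)\cup F$. We remove the indices outside $\Lambda$ in increasing order, so consider the step from $J\cup\{j\}$ to $J$.

Let $Z$, $Z^0$ and $Z^-$ be the parts of $F_J$ where $g_j\ge\frac12$, $g_j=\frac12$ and $g_j\le\frac12$, respectively, on the support of $t$. Writing the coordinate $y_j$ last, we have
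$$F_{J\cup\{j\}}=Z^-\times0\ \cup\ Z^0\times I\ \cup\ Z\times1 .$$
Attach $Z\times I$ along $Z^0\times I\cup Z\times1$, and map it to $I^m$ by $\Phi$. We verify the hypotheses of 2.1.

For a face $b$ of $I^J$, let $K_b\subset L$ consist of the simplices $\sigma$ with $b\subset c_J(\sigma)$ and $g_j\ge\frac12$. It is defined by the equations $g_i=\frac12$ for the directions of $b$, together with one inequality $g_i\le\frac12$ or $g_i\ge\frac12$ for each other $i\in J\cup\{j\}$.

Near an interior point of a cube $d$, the manifold $X$ is the product of $d$ with the cone on its link. Any $g_i$ which equals $\frac12$ at that point is a coordinate of $d$. Hence $K_b$ is empty or is a manifold of dimension $n-\dim b$. Its part $K_b^0$ where $g_j=\frac12$ is a submanifold of codimension zero in its boundary. The same argument without the condition on $g_j$ shows that $F_J$ is pure.

The top cubes of $Z$ are the $z=[w,\sigma]\times b$, where $\sigma$ is a top simplex of $K_b$ and $w\in\sigma$. Order them first by $b$, with dimensions increasing, and then by a fixed order of the vertices $w$. For given $b$ and $w$, use a shelling of $(\operatorname{lk}(w,K_b),\operatorname{lk}(w,K_b^0))$, which exists by 2.3(4).

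A face $[\alpha,\tau]\times b'$ of $z$ lies in $Z^0$ or in an earlier cube if and only if one of the following holds:

* $b'\ne b$;
* $\alpha$ contains a vertex earlier than $w$;
* $\tau-w$ lies in $\operatorname{lk}(w,K_b^0)$ or in an earlier simplex of the shelling.

Each condition describes a union of facets of $z$. Call the total union $E$. Then $z\times I$ is attached along $z\times1\cup E\times I$, which is a hemisphere.

For the weights, note that $z\times1$ has weight two and $z\times0$ has weight one. The $(n-1)$–cubes of $Z$ are of two kinds. A cube $[ww',\sigma]\times b$, with $\sigma$ top in $K_b$, lies in two top cubes. A cube $[w,\tau]\times b$, with $\tau$ of codimension one in $K_b$, falls into exactly one of the following cases.

* $\tau$ is interior to $K_b$. The cube lies in two top cubes.
* Exactly one inequality indexed by $J$ is an equality on $\tau$. The cube again lies in two top cubes, one of them being $[w,\tau]\times c_J(\tau)$.
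* $\tau\in K_b^0$. The cube lies in one top cube and in $Z^0$.
* $\tau\subset\partial X$. The cube lies in one top cube and not in $Z^0$.

So no weight exceeds two. By 2.1, moves replace $F_{J\cup\{j\}}$ by $(Z(\partial X)\times I)\cup F_J$.

At the end, $V$ is the union of $W(\partial X)$ and the complexes $Z(\partial X)\times I$. The same argument applied to $\partial X$, together with 3.1(2) and 2.2, shows that $V$ is a collar. ∎

**Proposition 4.2.** *Let $m\ge N$ and $k\le n$.*

1. *Every $I^m$–structure on $S^k$ extends over the $(k+1)$–ball.*
2. *Two $I^m$–structures on the $k$–ball which agree on the boundary are equivalent.*

**Proof.** Divide $\{1,\dots,m\}$ into sets $\Lambda$ and $\Lambda'$, each with at least $q$ elements. Given a sphere or ball $X$, apply 4.1 with $\Lambda$. The complex $X'=F_\Lambda$ is again a sphere or ball, and it maps into $I^\Lambda$.

Now apply 4.1 to $X'$, with $\Lambda'$ and a new triangulation $L'$. Every $c_{\Lambda'}(\sigma)$ is the origin. So $F_{\Lambda'}$ is the base of $QL'$, mapped by $t\mapsto\sum t_wu_{a(w)}$. It depends only on $L'$ and its labels.

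(1) This base bounds the ball $QL'$, which maps to $I^m$ by the same formula. Reverse the moves, attaching a cube to the ball for each one, and use 2.2.

(2) Call the structures $X_0$ and $X_1$. At the first stage use a common triangulation, with labels agreeing on the boundary. The collars then coincide, and the balls $X_0'$ and $X_1'$ have the same boundary. Identify these balls by a homeomorphism fixing the boundary, and use a common triangulation $L'$ with common labels in $\Lambda'$. Both structures are then transformed into the same one. ∎

## 5 Carriers

A *carrier* $e$ on a family of subsets of a space assigns to each member $U$ a cube $e(U)$ of $D$ of dimension at least $N$. It also assigns, functorially, a face map $e(U')\to e(U)$ to each inclusion $U'\subset U$.

A map to $D$ is *carried* by $e$ if it is provided with compatible lifts $U\to e(U)$. A structure is *carried* if each $U$ is a subcomplex and the classifying map is carried. The lifts are then □–maps.

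A *ball complex* is a finite decomposition of a polyhedron into balls with disjoint interiors, the boundary of each being a union of others. Two maps with the same carrier on a ball complex are joined by a linear homotopy, which is stationary where their lifts agree.

**Lemma 5.1.** *Given a carrier on a ball complex of dimension at most $n+1$, any carried structure on a subcomplex extends to a carried structure on the whole complex.*

**Proof.** Induct over the cells $\sigma$. The lifts on the proper faces of $\sigma$ combine to give an $e(\sigma)$–structure on $\partial\sigma$, and this extends by 4.2(1). For a $0$–cell choose any vertex of $e(\sigma)$. ∎

A *star carrier* on a simplicial or cubical complex is a carrier on the family of its cells and closed vertex stars. In a manifold these stars are balls. Compatible lifts on the cells determine lifts on the stars.

**Lemma 5.2.** *Let $M$ be a compact manifold of dimension at most $n$. For $i=0,1$, let $X_i$ and $Y_i$ be structures on $M$, both carried by a star carrier $e_i$ on a simplicial or cubical decomposition $\mathcal C_i$ of $M$. Suppose that the data $(\mathcal C_i,e_i,X_i,Y_i)$, including lifts, are the same for $i=0$ and $i=1$ on the cells of $\partial M$. If $Y_0\sim Y_1$, then $X_0\sim X_1$.*

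*In particular, two structures with the same star carrier are equivalent if they and their lifts agree on $\partial M$.*

**Proof.** Fix $i$ and drop it from the notation. List the vertices $v_1,\dots,v_r$ of $\mathcal C$, using an order on the boundary vertices which is independent of $i$.

Let $\theta_k$ be linear on the barycentric subdivision of $\mathcal C$. At the centre of a cell containing $v_k$, let its value be the reciprocal of the number of vertices of that cell. At all other centres let it be zero. Put $\phi_k=\theta_1+\dots+\theta_k$, so that $\phi_0=0$ and $\phi_r=1$.

Divide $M\times I$ into the graphs of the $\phi_k|\sigma$ and, for cells $\sigma$ containing $v_k$, the regions over $\sigma$ between $\phi_{k-1}$ and $\phi_k$. These regions are balls. To see this, note that the region under a non-negative PL function depends, up to homeomorphism, only on its zero set. The cell $\sigma$ is a cone with apex $v_k$ on the zero set of $\theta_k|\sigma$, so the region is a cone on $\sigma$.

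Give each cell over $\sigma$ the carrier $e(\sigma)$. Put $X$ on $M\times0$ and $Y$ on $M\times1$. By 5.1 extend first over $\partial M\times I$, obtaining a structure $V$ independent of $i$, and then over $M\times I$.

Let $H_k$ be the union of the graph of $\phi_k$ and the part of $\partial M\times I$ below it. Choose a collar of $M$ with coordinates $(x,s)\in\partial M\times I$. Define $p\colon M\times I\to M$ by
$$p((x,s),t)=\bigl(x,\ s+\epsilon\min(t,1-s)\bigr)$$
on the collar, and by projection elsewhere. The $\phi_k$ have bounded slopes. So for small $\epsilon$, which we take the same for both $i$, the map $p$ sends each $H_k$ homeomorphically onto $M$.

This gives structures $X^k$ on $M$, with $X^0=X$ and $X^r=p(V\cup Y\times1)$. Let $B$ be the graph of $\phi_{k-1}$ over the star of $v_k$. The structures $X^{k-1}$ and $X^k$ coincide off the interior of the ball $p(B)$. On this ball both lift to the cube assigned to the star, and the lifts agree on its boundary. By 4.2(2) they are equivalent.

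Thus $X_i\sim p(V\cup Y_i\times1)$, with $p$ and $V$ independent of $i$. This proves the first statement. For the second take $Y_0=Y_1=X_1$. ∎

### Constructing carriers

Call a map to $D$ *high* if it misses the $(N-1)$–skeleton. For $0\le\delta<\frac12$, let $\rho_\delta\colon I\to I$ be $0$ on $[0,\delta]$, $1$ on $[1-\delta,1]$ and linear in between. Applied to all coordinates, it defines a self-map of $D$ homotopic to the identity. This map does not alter the cubes $c(z)$ of section 3 or the face maps between them.

The next lemma is the only place where thickness is used.

**Lemma 5.3.** *Let $D$ be thick, and let $C_0\subset C\subset D$ be compact sets with $C_0$ missing the $(N-1)$–skeleton. The inclusion of $C$ is homotopic rel $C_0$ to a high map $h$ with $\rho_{1/4}h=\rho_{1/4}|C$.*

**Proof.** Suppose inductively that $C$ misses the $(k-1)$–skeleton, where $k<N$. Choose $0<\eta<\frac14$ so that each point of $C$ has at least $k$ coordinates in $(\eta,1-\eta)$, and each point of $C_0$ has at least $N$.

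Let $O\subset D$ be the open set of points with at least $k$ such coordinates. The points with exactly $k$ form the closed subset
$$\coprod_{\dim c=k}(\eta,1-\eta)^k\times Q\operatorname{lk}(c)$$
of $O$, where the cones are built from cubes of side $\eta$. Its frontier in $O$ lies in the bases of the cones.

Since the links are contractible, each cone strongly deformation retracts to its base. Apply these retractions and fix the rest of $O$. This moves $C$ off the $k$–skeleton, fixes $C_0$, and does not change the composite with $\rho_{1/4}$. ∎

Let $g\colon P\to D$ be a high map of a compact polyhedron. Choose $0<\delta\le\frac14$ so that every $g(x)$ has at least $N$ coordinates in $(\delta,1-\delta)$.

Call a non-empty connected set $U\subset P$ *small* if, for some $\eta\in(0,\delta)$, no point of $g(U)$ has a coordinate equal to $\eta$ or $1-\eta$. By compactness, every connected set of sufficiently small diameter is small.

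On a small set $U$, round off the coordinates outside $(\eta,1-\eta)$. This yields a cube $d$ of $D$ which is locally constant, and hence constant. The remaining coordinates give a continuous map $U\to d$. Compose it with $\rho_\delta$, and let $e_g(U)$ be the smallest face of $d$ containing the image.

A smaller admissible $\eta$ only adds coordinates on which $\rho_\delta$ is constantly $0$ or $1$. So $e_g(U)$ and the map $U\to e_g(U)$ do not depend on $\eta$. It follows that *$e_g$ is a carrier on the small sets, and it carries $\rho_\delta g$*.

**Remark 5.4.** Let $e$ be a carrier on a cubical complex $\mathcal C$. Its *central map* $\gamma$ sends the centre of each cube $\sigma$ to the centre of $e(\sigma)$, and is linear on the barycentric subdivision. It is high and is carried by $e$.

Suppose that $g$ is a high map extending $\gamma$, and that $U\subset\sigma$ is small. By construction, $e_g(U)$ is the smallest face of $e(\sigma)$ containing the image under $\rho_\delta$ of the lift of $\gamma|U$. Hence a map or structure carried by $e_g$ on a subdivision of $\mathcal C$ is also carried by $e$.

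**Lemma 5.5.** *Let $D$ be thick and $X$ a $D$–structure of dimension at most $n$. For sufficiently fine $L$ there is a labelling for which $F(X,L)$ is carried by a star carrier on its own cubes. For two structures on a manifold which agree on the boundary, all these choices can be made to agree over the boundary.*

**Proof.** Put $g=hf_X$, with $h$ as in 5.3, and take $L$ so fine that its closed vertex stars are small.

We have $\rho_{1/4}g=\rho_{1/4}f_X$. So applying the rounding operation $c$ to the lift $\sigma\to e_g(\sigma)$ exhibits the image of $c(\sigma)$ as a face of $e_g(\sigma)$, compatibly with face maps. As $N\ge q$, section 3 provides a labelling.

For a cube or vertex star $U$ of $F$, let $\bar U\subset L$ be the union of the supports of its points. This is connected and lies in a vertex star of $L$. Then $U\mapsto e_g(\bar U)$ is a star carrier, and $\Phi$ provides the lifts.

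For two structures use the same $h$, $\delta$ and $L$, and label the boundary first. ∎

## 6 Proof of the classification theorem

### Existence

We show that (1) implies (2) in theorem 1.2. Take $n\ge\dim P$, and let $f\colon P\to D$ extend $f_X$. Using the collar, write $P=A\times[0,2]\cup P'$, where the two pieces meet in $A\times2$.

By 5.5 and 3.1(2), there is a structure $W$ on $A\times[0,1]$ which extends $X$ and whose other end $F$ has a carrier $e$ on its cubes. Let $\gamma$ be the central map of $e$.

By homotopy extension we may assume that $f=f_W$ on $A\times[0,1]$, and that $f$ is the linear homotopy from $f_F$ to $\gamma$ on $A\times[1,2]$. By 5.3 we may also assume that $g=f|P'$ is high.

Triangulate $P'$ by small simplices $\tau$, refining the cubes of $F$ on $A\times2$. Together with the cells $\sigma\times1$ and $\sigma\times[1,2]$, for $\sigma$ a cube of $F$, they form a ball complex. By 5.4 the cubes $e_g(\tau)$ and $e(\sigma)$ form a carrier on it. Extend $F$ to a carried structure by 5.1.

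The map $f$ is homotopic rel $A\times[0,1]$ to the map which is $\rho_\delta g$ on $P'$ and runs linearly from $f_F$ to $\rho_\delta\gamma$ on $A\times[1,2]$. This map has the same carrier as the new structure. So it is homotopic rel $A\times[0,1]$ to the classifying map. This proves (2), and with it the surjectivity in (3).

### Uniqueness

Let $D$ be thick. Let $X_0$ and $X_1$ be structures on an $n$–manifold $M$ which agree on $\partial M$, with classifying maps homotopic rel $\partial M$.

By 5.5 and 3.1 we have $X_i\sim V\cup F_i$, where the collar $V=W(\partial X_i)$ is independent of $i$. By uniqueness of collars we may suppose that the two markings agree on $V$. Since $V$ deformation retracts to $\partial M$, the classifying maps are homotopic rel $V$.

Removing $V$, we may therefore assume that each $X_i$ is a cubical complex, carried by a star carrier $e_i$ on its cubes, and that these data agree on $\partial M$.

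Let $\gamma_i$ be the central map of $e_i$. The linear homotopies from $f_{X_i}$ to $\gamma_i$ agree on $\partial M$, so there is a homotopy $G\colon M\times I\to D$ from $\gamma_0$ to $\gamma_1$ rel $\partial M$. By 5.3 we may take $G$ to be high.

Choose a triangulation $K$ refining both $X_0$ and $X_1$, and numbers $0=t_0<\dots<t_r=1$. Make these choices so that $U\times[t_j,t_{j+1}]$ is small for each closed vertex star $U$ of $K$.

By 5.1 there are structures $Y_j$ on $M$ carried by $\tau\mapsto e_G(\tau\times t_j)$. On $\partial M$ these carriers do not depend on $j$, so we can take the $Y_j$ and their lifts to agree there.

Both $Y_j$ and $Y_{j+1}$ are carried by the star carrier $U\mapsto e_G(U\times[t_j,t_{j+1}])$ on $K$. The second part of 5.2 gives $Y_j\sim Y_{j+1}$, and hence $Y_0\sim Y_r$.

By 5.4, $Y_0$ is carried by $e_0$ and $Y_r$ by $e_1$, with the same lifts on $\partial M$. The first part of 5.2 now gives $X_0\sim X_1$. Thus (1) implies (3).

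### Necessity

Either of (2) and (3) implies that a $D$–structure on a sphere extends over the ball whenever its classifying map is null-homotopic. We deduce that $D$ is thick.

Let $c$ be a cube of $D$, and let $S\to\operatorname{lk}(c)$ be a $\Delta$–map whose domain is a PL sphere, possibly empty. Then $c\times QS$ is a $D$–structure on a ball. Its double is a structure on a sphere with null-homotopic classifying map, so it bounds a structure $Y$ on a ball.

The link of $c\times0$ in $Y$ is a PL ball with boundary $S$, and it maps to $\operatorname{lk}(c)$. So every $\Delta$–map of a sphere to $\operatorname{lk}(c)$ extends to a $\Delta$–map of a ball.

The case of the empty sphere provides a vertex of $\operatorname{lk}(c)$. Taking this vertex as the image of the apex, extend the identity of $\operatorname{lk}(c)$ over its cone, one simplex at a time. At each stage the boundary of the cone on the simplex is already a sphere with a $\Delta$–map to $\operatorname{lk}(c)$, and we fill it as above. Hence $\operatorname{lk}(c)$ is contractible. This completes the proof of theorem 1.2. ∎

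**Remark.** The theorem is sharp as a statement about all dimensions at once. In dimension $n$ the proof uses only the links of cubes of dimension less than $2^{n+2}+2n$. We have not determined the weakest hypothesis which suffices in one fixed dimension.

## 7 James–Hopf invariants

We use two facts from [4; proposition 3.3 and theorem 3.6]. First, $T$ is the James construction on $S^1$, and so is homotopy equivalent to $\Omega S^2$ by [9]. Second, if $q_C\colon\Sigma C\to S^2$ is adjoint to $C\to T\simeq\Omega S^2$, then $j_k(C)=J_k(q_C)$. Here $J_k$ is the classical James–Hopf invariant, and $J_1$ is the identity.

**Theorem 7.1.** *Let $P$ be a non-empty compact polyhedron.*

1. *The invariant $j_1$ is a bijection from concordance classes of □–structures on $P$ to $[\Sigma P,S^2]$. The sequences $(j_1,j_2,\dots)$ which occur on $P$ are exactly the sequences $(\alpha,J_2\alpha,J_3\alpha,\dots)$ with $\alpha\in[\Sigma P,S^2]$.*
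2. *If $P$ is a closed manifold, then two □–structures on $P$ are related by moves and isotopy if and only if they have the same invariant $j_1$.*

**Proof.** Since $T$ is a connected monoid, free and based homotopy classes of maps into it agree. So $[P,T]\cong[\Sigma P,S^2]$, and under this bijection $f_X$ corresponds to $j_1(X)$. Also $T$ is thick by 1.1.

For (1), apply 1.2(2) to the pairs $(P,\emptyset)$ and $(P\times I,P\times\partial I)$. For (2), apply 1.2(3). ∎

**Corollary 7.2.** *For $n\ge1$, the oriented □–sets PL homeomorphic to $S^n$, modulo moves and orientation-preserving isomorphism, are in bijection with $\pi_{n+1}(S^2)$.*

**Proof.** An orientation determines a marking up to isotopy. ∎

For $n=2$ the invariant is the Hopf invariant, which is the number of squares counted with sign. A generator is the single square with the identifications $\partial^0_1=\partial^0_2$ and $\partial^1_1=\partial^1_2$. When coordinates are forgotten, only the parity of this number survives [6].

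Finally, [4; corollary 1.3] realises every weak homotopy type by a □–set. The map to $\Omega S^2$ can now be prescribed as well.

**Corollary 7.3.** *For every CW complex $Y$ and map $f\colon Y\to\Omega S^2$, there are a □–set $C$ and a homotopy equivalence $C\simeq Y$ under which the canonical map $C\to T$ corresponds to $f$. Hence the spectra $MC$ of [4; section 5] are, up to equivalence, exactly the Thom spectra of maps to $BO$ which factor through the map $\Omega S^2\to BO$ obtained by looping the generator of $\pi_2B^2O$.*

**Proof.** Replace $Y$ by a simplicial complex. Apply 1.2(2) to each simplex relative to its boundary, by induction over skeleta, extending the homotopy at each stage. The last statement follows because $MC$ is by definition the Thom spectrum of $C\to T\simeq\Omega S^2\to BO$. ∎

## References

Results in [1] and [4] are numbered as in the arXiv versions.

[1] **K Adiprasito, I Izmestiev**, *Derived subdivisions make every PL sphere polytopal*, Israel J. Math. 208 (2015) 443–450, arXiv:1311.2965

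[2] **K Adiprasito, G Liu**, *Normal crossing immersions, cobordisms and flips*, arXiv:2001.01108

[3] **H Bruggesser, P Mani**, *Shellable decompositions of cells and spheres*, Math. Scand. 29 (1971) 197–205

[4] **R Fenn, C Rourke, B Sanderson**, *James bundles*, Proc. London Math. Soc. 89 (2004) 217–240, arXiv:math/0301354

[5] **R Fenn, C Rourke, B Sanderson**, *The rack space*, Trans. Amer. Math. Soc. 359 (2007) 701–740, arXiv:math/0304228

[6] **L Funar**, *Cubulations, immersions, mappability and a problem of Habegger*, Ann. Sci. École Norm. Sup. 32 (1999) 681–700, arXiv:math/9804046

[7] **J F P Hudson, E C Zeeman**, *On combinatorial isotopy*, Publ. Math. IHÉS 19 (1964) 69–94

[8] **I Izmestiev, S Klee, I Novik**, *Simplicial moves on balanced complexes*, Adv. Math. 320 (2017) 82–114, arXiv:1512.04384

[9] **I M James**, *Reduced product spaces*, Ann. of Math. 62 (1955) 170–197

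[10] **C Rourke, B Sanderson**, *Introduction to piecewise-linear topology*, Springer (1972)
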